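\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}{Definition}

\newcommand{\dt}{\Delta}
\newcommand{\sym}{\mathcal{S}}
\newcommand{\lcs}{\mathsf{LCS}}
\newcommand{\ed}{\mathsf{ED}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\best}{\mathrm{best}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}

\title{Breaking the Factor-2 Barrier for Center Clustering of Permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the $k$-center problem under the Ulam metric: given $n$ permutations over $[d]$, find $k$ permutations that minimize the largest distance from an input to its nearest center. A $2$-approximation follows from the triangle inequality. Even for $k=1$, a better factor was known in polynomial time only for constantly many inputs.

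We give a randomized $(5/4+\eps)$-approximation algorithm that runs in polynomial time for all fixed $k$ and $\eps>0$, with no restriction on $n$. It follows from a stronger statement. In polynomial time one can list permutations so that every permutation $y^*$ has a substitute in the list whose distance to \emph{each} input is at most $5/4+\eps$ times that of $y^*$. The same factor therefore holds with outliers and for every monotone norm of the distances. When the centers may be arbitrary strings, the factor drops to $1+\eps$. This gives polynomial-time approximation schemes for the center string and median string problems under insertion-deletion edit distance, provided that no input string repeats a symbol.
\end{abstract}

\section{Introduction}

A basic way to summarize a data set is to choose a few representatives so that every data point is close to one of them. In the \emph{$k$-center} problem we are given $n$ points of a metric space, and we seek $k$ points of that space (not necessarily inputs) that minimize the largest distance from an input to its nearest representative. Minimizing the sum of these distances is the \emph{$k$-median} problem. For rankings and $k=1$, these are the two standard forms of rank aggregation. The median serves the average voter, and the center serves the voter who is worst off. For strings, the center problem is also called closest string. It has a polynomial-time approximation scheme (PTAS) under the Hamming distance~\cite{LMW02}, but is poorly understood once insertions and deletions are allowed.

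The \emph{Ulam metric} belongs to both settings. The Ulam distance between two permutations is the least number of symbols that must be moved to turn one into the other. It is a natural distance between rankings, and it is also half of their insertion-deletion edit distance. As in every metric, choosing the representatives among the inputs loses a factor of at most $2$. The central question is whether an efficient algorithm can do better.

For the median, Chakraborty, Das and Krauthgamer~\cite{CDK21} obtained a factor slightly below $2$. They later gave a $1.999$-approximation for $k$-median~\cite{CDK23}, by listing $O(n^5)$ candidates, each built from five inputs. Jaiswal, Kumar and Yadav~\cite{JKY25} gave a faster algorithm with factor below $2$, and Carmel, Das and Nguyen~\cite{CDN26} reached $1.968$ for $k=1$.

For the center, the factor $2$ has remained the best known. Chakraborty, Gajjar and Jha~\cite{CGJ21} gave a $(\frac32-\frac1{3n})$-approximation in time $d^{O(n^2\log n)}$, which is polynomial only for constant $n$. Bai et al.~\cite{BFG26} gave an exact algorithm whose time is exponential in $k$ and the radius. Going below $2$ for $k$-center is posed as an open direction in~\cite{CDK23}, as is an extension to the edit metric, even on restricted inputs. On the negative side, both the center~\cite{BBGH15} and the median~\cite{FGHK25} are NP-hard. Azgor et al.~\cite{ACC26} showed that both are NP-hard to approximate within $35/34-\eps$, already for four inputs. They also showed that the center is at least as hard to approximate as the median, and gave a $5/4$-approximation for the median of four inputs.

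\subsection{Our Contribution}

Our main result breaks the factor $2$ for any number of inputs. Below, $\sym_d$ is the set of permutations over $[d]$ and $\dt$ is the Ulam distance.

\begin{theorem}\label{thm:center}
For every $\eps>0$, there is a randomized algorithm that, given $n$ permutations over $[d]$, finds with high probability a $(5/4+\eps)$-approximate $k$-center under the Ulam metric, in time $(nd)^{O_\eps(k)}$.
\end{theorem}

Unless $\mathsf{NP}\subseteq\mathsf{BPP}$, the factor cannot be $1+\eps$~\cite{ACC26}. Under the same assumption the time cannot be polynomial in $k$, since deciding whether radius $1$ is achievable is NP-hard when $k$ is part of the input~\cite{BFG26}.

Theorem~\ref{thm:center} follows from a statement that does not refer to any objective function. It resembles the approximate centroid sets of Euclidean clustering~\cite{Mat00}, with a guarantee for each input separately.

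\begin{theorem}\label{thm:list}
For every fixed $\eps>0$, there is a randomized polynomial-time algorithm that, given $S\subseteq\sym_d$, outputs a list $\mathcal L\subseteq\sym_d$ such that with high probability
\[
\forall y^*\in\sym_d\quad\exists y\in\mathcal L\quad\forall x\in S:\qquad \dt(x,y)\le(5/4+\eps)\,\dt(x,y^*).
\]
\end{theorem}

Hence the factor $5/4+\eps$ also holds with outliers, and for every efficiently computable monotone norm of the distances. This covers all $\ell_p$ objectives, including $k$-median (Section~\ref{sec:k}).

The loss of $5/4$ arises in a single step, which removes repeated symbols from the output. If the output may be any string, that step is unnecessary. Write $\ed$ for the insertion-deletion edit distance, and call a string \emph{non-repetitive} if no symbol occurs in it twice.

\begin{theorem}\label{thm:string}
For every fixed $\eps>0$, there is a randomized polynomial-time algorithm that, given a set $S$ of non-repetitive strings, outputs a list $\mathcal L$ of strings such that with high probability, for every string $y^*$ there is $y\in\mathcal L$ with $\ed(x,y)\le(1+\eps)\,\ed(x,y^*)$ for all $x\in S$. In particular, on such inputs, $k$-center and $k$-median under $\ed$ have a randomized PTAS for every fixed $k$.
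\end{theorem}

The inputs here may differ in their lengths and in the symbols they use.

\subsection{Technical Overview}

A median can afford to be bad for a small fraction of the inputs, but a center cannot. In the Hamming metric, Li, Ma and Wang~\cite{LMW02} handle this as follows. Constantly many inputs determine all but $O(R)$ coordinates of a near-optimal center, where $R$ is the radius. Each distance is linear in the remaining coordinates, so one can solve a linear program and round it. We follow this outline, but two things are missing in the Ulam metric. There are no coordinates, and a distance is an optimum over alignments, so it is not linear. We supply both at a cost of only $\eps R$.

\paragraph{Creating coordinates:}
We construct a string $z$ that contains a substitute for the unknown center $y^*$ as a subsequence, and in which only $O(R)$ positions are undecided. First we show that $O(1)$ \emph{reference} inputs exist such that any reordering of $y^*$ that nearly respects their alignments nearly respects the alignments of all inputs. Different inputs may constrain the order at different scales. We choose the references by an election in which the positions of $y^*$ vote for the input that constrains them at the finest scale. A theorem from social choice then gives a constant-size committee that no input beats on many votes. The references can be guessed, but their alignments cannot. So we build one short string that nearly accommodates \emph{every} multiple alignment of the references.

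\paragraph{Alignments have constant depth:}
It remains to select a subsequence of $z$. Because an input is non-repetitive, its useful matches with $z$ are covered by $O(1)$ common subsequences. We cut the two strings into pieces so that any pair of pieces misses one of these subsequences, and recurse. This expresses the alignment score, up to a small error, by a formula of constant depth. The formula alternates sums over disjoint intervals with maxima over constantly many options.

\paragraph{Removing the maxima:}
We cannot introduce a variable for each maximum of each input, as too many variables would then interact at one position. Instead we introduce advice bits that all inputs share, $O(1)$ per position on average. They record the updates of a multiplicative-weights predictor, from which each input estimates the values of its options. Again the inputs ask their questions at different scales, and again an election selects $O(1)$ inputs whose updates serve all of them. After constantly many stages every score is a sum of local terms.

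\paragraph{Rounding:}
We arrange the bits on a tree, guess the $O(\log n)$ bits near the root, and solve a linear program for the distribution of the rest. Sampling from the top down preserves every score in expectation, and independence between subtrees gives concentration for all $n$ inputs at once. This proves Theorem~\ref{thm:string}. To obtain a permutation, the selected copies of each symbol play a knockout tournament up the tree. With suitable winning probabilities, each input loses in expectation at most a quarter of the cost that it already pays.

\subsection{Conclusion}

The best polynomial-time factor for the Ulam center now lies between $35/34$ and $5/4$, and we leave its exact value open. The exponent of our running time grows very rapidly with $1/\eps$. A practical algorithm with factor below $2$, or a streaming one as in~\cite{CDK23}, would need further ideas. It would also be interesting to extend Theorem~\ref{thm:string} to unit-cost substitutions, or to inputs in which each symbol occurs a bounded number of times.

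\section{Preliminaries}\label{sec:prelims}

\paragraph{Notations.}
Let $[d]=\{1,\dots,d\}$. An \emph{interval} is a set of consecutive integers, and the \emph{density} of a set $E$ in an interval $J$ is $|E\cap J|/|J|$. All accuracy parameters ($\eps,\gamma,\eta,\beta$) are rational constants in $(0,1/2]$. The degrees of polynomial bounds may depend on them.

\paragraph{Ulam metric and the $k$-center problem.}
Let $\lcs(x,y)$ be the length of a longest common subsequence of $x$ and $y$, and let $\ed(x,y)=|x|+|y|-2\lcs(x,y)$. For $x,y\in\sym_d$ we have $\dt(x,y)=d-\lcs(x,y)=\ed(x,y)/2$. The $k$-center problem asks for a set $Y$ of at most $k$ points that minimizes $\max_{x\in S}\min_{y\in Y}\dt(x,y)$, and likewise for $\ed$. Throughout, $S=\{x_1,\dots,x_n\}$ consists of non-repetitive strings of length at most $d$.

\paragraph{Dense intervals and quiet positions.}
For $E\subseteq[m]$ and $0<\lambda\le1$, let $E^\lambda$ be the union of all intervals of $[m]$ in which $E$ has density at least $\lambda$. We use the standard maximal inequality
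\begin{equation}\label{eq:max}
|E^\lambda|\le 2|E|/\lambda,\qquad |E^\lambda\setminus E|\le 2|E|(1-\lambda)/\lambda .
\end{equation}
Both bounds follow by summing over a minimal subfamily of intervals with the same union, which covers each point at most twice.

Let $u$ be any string and $v$ a non-repetitive one. A set of positions of $u$ is \emph{$v$-increasing} if it spells a subsequence of $v$. Two distinct positions whose symbols occur in $v$ \emph{conflict} if they do not form such a set. The next lemma is a version of the safe splitters of Saks and Seshadhri~\cite{SS17}.

\begin{lemma}\label{lem:quiet}
Let $M$ and $X$ be $v$-increasing sets of positions of $u$. Call a position \emph{quiet} (for $M$ and $\eta$) if $M$ has density more than $1-\eta$ in every interval containing it. Then quiet positions belong to $M$, at most $2(|u|-|M|)/\eta$ positions are not quiet, and at most $4\eta(|u|-|X|)$ elements of $X$ conflict with a quiet position.
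\end{lemma}
\begin{proof}
The first claim is immediate and the second is~\eqref{eq:max}. Suppose $c\in X$ conflicts with a quiet position $p$. Then $c\notin M$. Every element of $M$ in the interval with endpoints $c,p$ also conflicts with $c$, so it is not in $X$. Thus the complement of $X$ has density at least $1-\eta$ in an interval containing $c$. Now apply the second bound of~\eqref{eq:max}.
\end{proof}

\paragraph{Undominated sets.}
The following lemma is due to Jiang, Munagala and Wang~\cite{JMW20}, with a better bound on $q$; see also~\cite{CLR25}. We include a short proof.

\begin{lemma}\label{lem:vote}
For every $\eta$ there is a constant $q(\eta)$ such that the following holds. Suppose each of finitely many voters $v$ gives a score $s_v(i)$ to each of finitely many candidates $i$. Then there is a nonempty set $Q$ of at most $q(\eta)$ candidates such that for every candidate $i$, at most an $\eta$ fraction of the voters have $s_v(i)>\max_{j\in Q}s_v(j)$.
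\end{lemma}
\begin{proof}
Let $t=\lceil8/\eta\rceil$. For a distribution $\mu$ on the candidates, let $g_\mu(i)=\E_v\big[\mu\{j:s_v(j)<s_v(i)\}^t\big]$. By Kakutani's fixed-point theorem, some $\mu$ is supported on the maximizers of $g_\mu$. The $\mu$-average of $g_\mu$ is the probability that the first of $t+1$ independent samples is the strict favorite of a random voter. Hence $g_\mu(i)\le1/(t+1)$ for all $i$.

Let $\theta_v$ be the largest score with $\mu\{j:s_v(j)\ge\theta_v\}\ge1/t$. If $s_v(i)>\theta_v$, the term of $v$ in $g_\mu(i)$ is at least $(1-1/t)^t\ge1/4$. So for each $i$ this happens for at most an $\eta/2$ fraction of the voters. Finally, let $Q$ consist of $\lceil t\ln(2/\eta)\rceil$ samples from $\mu$. The expected fraction of voters with $\max_{j\in Q}s_v(j)<\theta_v$ is at most $\eta/2$, and we fix a $Q$ that meets this bound.
\end{proof}

\section{Approximation Algorithm for the Center}\label{sec:alg}

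Consider a string $y^*$ of length $m$, called the \emph{target}, and a number $R>0$. Call $x_i$ (and its index $i$) \emph{near} if $\ed(x_i,y^*)\le R$. We always assume that some input is near. The algorithm knows neither $y^*$ nor $R$.

\begin{theorem}\label{thm:additive}
For every $\eps$ there is a randomized polynomial-time algorithm that outputs a list of strings such that for every $y^*$ and $R$, each of the following holds with probability at least $1/2$.
\begin{enumerate}[label=(\alph*),nosep]
\item Some listed $y$ has $\ed(x_i,y)\le\ed(x_i,y^*)+15\eps R$ for all near $i$.
\item If $y^*$ and the inputs are in $\sym_d$, some listed $y\in\sym_d$ has $\ed(x_i,y)\le\frac54\ed(x_i,y^*)+15\eps R$ for all near $i$.
\end{enumerate}
\end{theorem}

Taking $y^*$ to be an optimal center and $R=\max_i\ed(x_i,y^*)$ already gives the case $k=1$ of Theorem~\ref{thm:center}.

\paragraph{Description of the algorithm.}
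There are four steps. Each produces a polynomial-size list, and the next step is run on every item. We state their guarantees here and prove them in Sections~\ref{sec:super}--\ref{sec:round}.

\medskip\noindent\textbf{Step 1 (Supersequence).}

\begin{lemma}\label{lem:step1}
For every $\eps$, one can list in polynomial time strings $z$, each with a set of \emph{pivot} positions whose symbols occur only once in $z$, so that for every $y^*$ and $R$ some listed $z$ has a set $Z_0$ of positions satisfying:
\begin{enumerate}[label=(\roman*),nosep]
\item $z$ has $O_\eps(R)$ non-pivot positions, and at most $2R$ pivots lie outside $Z_0$;
\item no symbol occurs more often in $Z_0$ than in $y^*$;
\item for every near $i$, $Z_0$ contains an $x_i$-increasing set of size at least $\lcs(x_i,y^*)-\eps R$.
\end{enumerate}
\end{lemma}

\noindent\textbf{Step 2 (Menus).}
We restrict the alignments between $z$ and each input to a structured family.

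\begin{definition}[Menu]
A menu on an interval $J$ of positions is a family of subsets of $J$, its \emph{members}, of the following form. A menu of depth $0$ has a single member. A menu of depth $h\ge1$ and width $w$ is given by disjoint nonempty \emph{choice intervals} $J_1,\dots,J_s\subseteq J$ and, for each $J_t$, between $1$ and $w$ menus of depth $h-1$ and width $w$ on $J_t$, called its \emph{options}. Its members are the unions $X_1\cup\dots\cup X_s$, where $X_t$ is a member of some option of $J_t$.
\end{definition}

A menu can be padded to any larger depth. Menus on disjoint intervals can be \emph{joined}, by taking unions of their members, without increasing the largest depth or width.

A \emph{template} consists of a string $z$, a set of \emph{fixed} positions whose symbols occur only once in $z$, and for each $i\in[n]$ a menu $\mathcal M_i$ whose members are $x_i$-increasing. The other positions are \emph{free}, and $N$ denotes their number. For a set $Z$ of positions, let $\best_i(Z)=\max_{X\in\mathcal M_i}|X\cap Z|$.

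\begin{lemma}\label{lem:step2}
For every $\eps$, one can list in polynomial time templates of depth and width $O_\eps(1)$ so that the following holds. For every $y^*$ and $R$, some listed template has $N=O_\eps(R)$, a set $Z^*$ containing all fixed positions, and an integer $o\ge0$ with
\[
|Z^*|\le m+o,\qquad \best_i(Z^*)\ge\lcs(x_i,y^*)+o-4\eps R\quad\text{for all near }i .
\]
If $y^*$ is non-repetitive, then no symbol occurs twice in $Z^*$.
\end{lemma}

\noindent\textbf{Step 3 (Linearization).}
Number the free positions $1,\dots,N$ from left to right. A \emph{dyadic interval} is a subset of $[N]$ of the form $\{t2^e+1,\dots,(t+1)2^e\}$.

\begin{definition}[$K$-system]
A $K$-system is a set of Boolean variables, called \emph{bits}, each having a dyadic interval as its \emph{home}. At most $K$ bits share a home, and the home lengths of all the bits sum to at most $KN$. For each $c\in[N]$ the system includes a bit $Y_c$ with home $\{c\}$. A bit with home $B$ is \emph{visible} at $c\in[N]$ if $c$ is within distance $K|B|$ of $B$.
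\end{definition}

Each position sees $O_K(\log 2N)$ bits, and these numbers sum to at most $(2K+1)KN$. For an assignment $\sigma$ to the bits, let $\sigma_c$ be its restriction to the bits visible at $c$. Let $Z(\sigma)$ consist of the fixed positions and the free positions $c$ with $Y_c=1$.

A \emph{local sum with bound $b$} on $J\subseteq[N]$ is a function $\kappa+\sum_{c\in J}\varphi_c(\sigma_c)$, where $\kappa$ is any number and $0\le\varphi_c\le b$. Each $\varphi_c$ is a table of polynomial size. A \emph{local rule with bound $b$} on an interval $J$ of $z$ maps every assignment $\sigma$ to a set $X(\sigma)\subseteq J$, so that
\begin{itemize}[nosep]
\item for each free $c$, whether $c\in X(\sigma)$ depends only on $\sigma_c$; and
\item its value $\val(\sigma)=|X(\sigma)\cap Z(\sigma)|$ is a local sum with bound $b$ on the free positions of $J$.
\end{itemize}

\begin{lemma}\label{lem:step3}
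For all $h,w,\gamma$ there are constants $K,b$ such that the following holds. Given a template of depth $h$ and width $w$, one can list in polynomial time items, each consisting of a $K$-system, local rules $X_1,\dots,X_n$ with bound $b$ and with $X_i(\sigma)\in\mathcal M_i$ for all $\sigma$, and numbers $\tau_0,\dots,\tau_n$. For every $Z^*$ containing the fixed positions, some item has an assignment $\sigma^*$ with $Z(\sigma^*)=Z^*$ and
\[
|Z^*|\le\tau_0\le|Z^*|+\gamma N,\qquad \val_i(\sigma^*)\ge\tau_i\ge\best_i(Z^*)-\gamma N\quad\text{for all }i\in[n].
\]
\end{lemma}

\noindent\textbf{Step 4 (Rounding).}

\begin{lemma}\label{lem:step4}
For all $K,b,\gamma$ there is a randomized polynomial-time algorithm that, given an item as above, outputs a list of strings with the following property. Suppose some $\sigma^*$ has $|Z(\sigma^*)|\le\tau_0$ and $\val_i(\sigma^*)\ge\tau_i$ for all $i\in[n]$. Then each of the following holds with probability at least $1/2$.
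\begin{enumerate}[label=(\alph*),nosep]
\item Some listed $y$ has $|y|\le\tau_0+\gamma N$ and $\lcs(x_i,y)\ge\tau_i-\gamma N$ for all $i$.
\item If the inputs are in $\sym_d$ and no symbol occurs twice in $Z(\sigma^*)$, then some listed $y\in\sym_d$ has $\dt(x_i,y)\le\frac54(d-\tau_i)+\gamma N$ for all $i$.
\end{enumerate}
\end{lemma}

\paragraph{Running time analysis.}
We run Steps 3 and 4 with a constant $\gamma=\gamma(\eps)$ so small that $\gamma N\le\eps R$ for the template promised by Lemma~\ref{lem:step2}. Then $h,w,K,b$ depend only on $\eps$, and the total time is $(nd)^{O_\eps(1)}$.

\paragraph{Analyzing the approximation factor.}
Follow the template and the item promised by Lemmas~\ref{lem:step2} and~\ref{lem:step3}. For near $i$ they satisfy
\[
\tau_0\le m+o+\eps R,\qquad \tau_i\ge\lcs(x_i,y^*)+o-5\eps R .
\]
The string of Lemma~\ref{lem:step4}(a) therefore has
\[
\ed(x_i,y)\le|x_i|+\tau_0-2\tau_i+3\eps R\le\ed(x_i,y^*)-o+14\eps R.
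\]
The permutation of Lemma~\ref{lem:step4}(b) has $\dt(x_i,y)\le\frac54(\dt(x_i,y^*)+5\eps R)+\eps R$. Since $\ed=2\dt$ on $\sym_d$, this proves Theorem~\ref{thm:additive}.\qed

\subsection{Extension to $k$-Center, Outliers and Other Objectives}\label{sec:k}

\begin{proof}[Proof of Theorems~\ref{thm:center}, \ref{thm:list} and~\ref{thm:string}]
Let $\alpha=5/4$ for permutations and $\alpha=1$ for strings. Run Theorem~\ref{thm:additive} with accuracy $\eps^2/15$ and add the inputs to the list. In the permutation case, keep only members of $\sym_d$.

Fix $y^*$ and let $\rho=\min_i\ed(x_i,y^*)$. If $\rho=0$ or $\rho\ge2d$, some input is at least as close as $y^*$ to every input. Otherwise take $R=\rho/\eps$. With probability at least $1/2$, some listed $y$ has
\[
\ed(x_i,y)\le\alpha\,\ed(x_i,y^*)+\eps\rho\le(\alpha+\eps)\,\ed(x_i,y^*)
\]
for all near $i$. The triangle inequality through the nearest input gives $\ed(y,y^*)\le4\rho$. Every input $x$ that is not near thus has $\ed(x,y)\le\ed(x,y^*)+4\rho\le(1+4\eps)\ed(x,y^*)$.

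Targets with $\rho<2d$ have length below $3d$, and all their symbols that occur in no input can be identified. So there are $(nd+1)^{O(d)}$ targets to consider, and polynomially many repetitions serve all of them with high probability. Rescaling $\eps$ gives the two lists.

Now let $\Phi:\mathbb R_{\ge0}^n\to\mathbb R_{\ge0}$ be monotone and computable in polynomial time, with $\Phi(\lambda v)\le\lambda\Phi(v)$ for $\lambda\ge1$. Consider minimizing $\Phi$ of the vector of distances from the inputs to their nearest of $k$ centers. Replacing each optimal center by its listed substitute increases each coordinate by a factor of at most $\alpha+\eps$. Hence the best $k$-tuple from the list is an $(\alpha+\eps)$-approximation, and it is found in time $(nd)^{O_\eps(k)}$. The maximum, the sum and every efficiently computable monotone norm qualify as $\Phi$. So do their outlier versions, which first discard a prescribed number of the largest coordinates.
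\end{proof}

\section{Constructing the Supersequence}\label{sec:super}

For each near $i$, fix an $x_i$-increasing set $A_i\subseteq[m]$ of positions of $y^*$, of size $\lcs(x_i,y^*)$. Then $m-|A_i|\le R$ and $|x_i|-|A_i|\le R$.

\subsection{A Few References Determine the Order}

\begin{lemma}\label{lem:refs}
For every $\eps$ there are constants $r$ and $\delta\in(0,1)$ such that some nonempty set $Q$ of at most $r$ near indices has the following property. Let $D\subseteq[m]$ with $|D|\le\delta R$, and let $\pi:\bigcup_{j\in Q}A_j\setminus D\to\mathbb Z$ be strictly increasing on $A_j\setminus D$ for each $j\in Q$. Then for every near $i$, $\pi$ is defined and non-decreasing on a subset of $A_i$ of size at least $|A_i|-\eps R$.
\end{lemma}
\begin{proof}
We prove the bound with $16\eps$ in place of $\eps$.

\emph{Choosing $Q$.} Say $x_1$ is near. Start with $Q_0=\{1\}$. While some near $i$ has more than $\eps R$ elements of $A_i$ outside $U=\bigcup_{j\in Q_0}A_j$, add $i$ to $Q_0$. As $m-|A_1|\le R$, this ends with $|Q_0|\le r_0:=1+1/\eps$. Partition $U$ into \emph{types} $T_t\subseteq A_t$, $t\in Q_0$, with $T_1=A_1$.

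Let $\lambda=\eps/(2r_0)$, $\delta=\eps\lambda/2$ and $V=([m]\setminus A_1)^\lambda$. Create a left voter and a right voter for every pair $(a,t)\in V\times Q_0$. By~\eqref{eq:max} there are at most $4r_0R/\lambda$ voters. The candidates are the near indices. The left voter $(a,t)$ gives $i$ the score $-|J|$, where $J$ is the shortest interval with left endpoint $a$ in which $A_i\cap T_t$ has density at least $\lambda$. The score is $-\infty$ if there is no such interval or if $a\notin A_i$. Right voters are symmetric. Let $Q_1$ be given by Lemma~\ref{lem:vote} with $\eta=\eps\lambda/(4r_0)$, and let $Q=Q_0\cup Q_1$. For each $i$, at most $\eps R$ voters strictly prefer $i$ to all of $Q_1$.

\emph{Locating the inversions.} Fix $D$, $\pi$ and a near $i$. Let $G=(A_i\cap U)\setminus D$. Then $|A_i\setminus G|\le2\eps R$ and $m-|G|\le3R$. Say that $a<b$ are \emph{inverted} if $\pi(a)>\pi(b)$. Elements of the same type are never inverted.

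Call $a\in G$ \emph{thin} if $G$ has density at most $\eps$ in some interval containing $a$. By~\eqref{eq:max}, at most $12\eps R$ elements are thin. Call $a\in G$ \emph{bad} if for some $t$, the elements of $G\cap T_t$ inverted with $a$ have density at least $\lambda$ in some interval with endpoint $a$.

We use an observation of Erg\"un et al.~\cite{EKK00}: if $a<b$ in $G$ are inverted, then every element of $G\cap[a,b]$ is inverted with $a$ or with $b$. If $a$ is not thin, averaging over the two endpoints and the types shows that $a$ or $b$ is bad. So deleting the thin and bad elements from $G$ leaves no inversion. It remains to show that at most $2\eps R$ elements are bad.

\emph{Counting bad elements.} Let $a$ be bad through the type $T_t$ and, say, the interval $J=[a,b]$. By shortening $J$ we may assume that $b\in G\cap T_t$ is inverted with $a$. Since $\pi$ increases on $T_t\setminus D$, every element of $(T_t\cap J)\setminus D$ is inverted with $a$. Also $a\notin T_t$, so $a\notin A_1$ or $t\ne1$. In both cases $a\in V$.

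The left voter $(a,t)$ gives $i$ a score of at least $-|J|$. Except for at most $\eps R$ bad elements $a$, the corresponding voter scores some $j\in Q_1$ at least as highly as $i$. Then $a\in A_j$, and $A_j\cap T_t$ has density at least $\lambda$ in an interval $J'\subseteq J$ starting at $a$. No element of $A_j\setminus D$ is inverted with $a$, so $A_j\cap T_t\cap J'\subseteq D$. Hence $a\in D^\lambda$, and $|D^\lambda|\le2\delta R/\lambda=\eps R$.
\end{proof}

\subsection{One String for All Multiple Alignments}

Let $u_1,\dots,u_r$ be non-repetitive strings. A \emph{link} is a pair of occurrences of one symbol in two different strings, called its \emph{ends}. A \emph{chain} is the set of links of a (possibly empty) common subsequence of two specified strings. A collection of chains defines a multigraph on $[r]$, with one edge per chain.

\begin{lemma}\label{lem:cells}
Given chains whose multigraph is connected, one can in polynomial time cut each $u_j$ into consecutive, possibly empty, pieces $u_j^1,\dots,u_j^s$ so that:
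\begin{enumerate}[label=(\roman*),nosep]
\item the ends of each link of each chain lie in pieces whose indices differ by at most $1$;
\item every \emph{cell} $(u_1^{t_1},\dots,u_r^{t_r})$ involves at most one distinct symbol, or there is a chain none of whose links has both ends in the cell.
\end{enumerate}
\end{lemma}
\begin{proof}
Take a spanning tree of the multigraph. Merge the strings one at a time along its edges, identifying the two ends of each link of a tree chain. This gives each occurrence a \emph{time} in $\{1,2,\dots\}$. Times increase along each string, occurrences with equal times have equal symbols, and the ends of a tree link have equal times.

Let $b_0=0$. Let $b_t$ be the maximum of $b_{t-1}+1$ and the times of all ends of those chain links that have an end at time at most $b_{t-1}$. Let $u_j^t$ consist of the occurrences in $u_j$ with time in $(b_{t-1},b_t]$. Then (i) holds by construction.

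If the indices of a cell are not all equal, some tree chain joins two strings with different indices, and it has no link in the cell. Suppose they all equal $t$. If $b_t=b_{t-1}+1$, the cell involves one symbol. Otherwise some chain has a link with one end at time at most $b_{t-1}$, say in $u_j$, and the other at time $b_t$, say in $u_l$. A link of that chain inside the cell would come after this link in $u_j$ and before it in $u_l$, which is impossible.
\end{proof}

We use this lemma together with the following \emph{grouping}. Given an integer $g$, cut the range of indices after every index in one residue class modulo $g$. The resulting \emph{groups} have at most $g$ indices each. A link is \emph{broken} if its ends lie in different groups. By (i), we can choose the class so that at most a $1/g$ fraction of the chain links are broken. The cells \emph{of a group} are those whose indices all belong to it.

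A \emph{multiple alignment} of $u_1,\dots,u_r$ is a string $y$ together with a $u_j$-increasing set $A_j$ of its positions for each $j$. A position in $A_j$ determines an occurrence in $u_j$, and a position in $A_j\cap A_l$ determines a link. The alignment \emph{embeds in $z$ with loss $L$} if there are a set $D$ of size at most $L$ and a symbol-preserving map $\pi$ from $\bigcup_jA_j\setminus D$ to the positions of $z$ that is strictly increasing on each $A_j\setminus D$.

\begin{lemma}\label{lem:universal}
Fix $r$ and $\gamma$. Given at most $r$ non-repetitive strings of total length $\ell$, one can compute in polynomial time a string of length $O_{r,\gamma}(\ell)$ in which every multiple alignment of them embeds with loss $\gamma\ell$.
\end{lemma}
\begin{proof}
For each pair of strings, repeatedly extract a longest chain from the links not yet extracted, $\lceil r^2/\gamma\rceil$ times. No chain of the remaining links is longer than $\gamma\ell/r^2$. The links of a multiple alignment between two given strings form a chain. So after deleting at most $\gamma\ell/2$ of its positions, all its links lie in extracted chains.

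It thus suffices to prove, for every constant $W$ and every $\gamma$, the statement for alignments whose links lie in at most $W$ given chains. We use induction on $W$. The occurrences of one position of $y$ are pairwise linked, so they lie in one component of the multigraph. We may therefore treat the components separately and concatenate the results. For $W=0$ each component is a single string, which we output.

Now let the multigraph be connected. Apply Lemma~\ref{lem:cells} and group with $g=\lceil2r/\gamma\rceil$. There are at most $r\ell$ links, so at most $\gamma\ell/2$ are broken. For each cell of each group we compute a string. If the cell involves at most one symbol, this is that symbol or the empty string. Otherwise we use the induction hypothesis for the $W-1$ remaining chains, restricted to the cell, with accuracy $\gamma/(2g^{r-1})$. Let $z$ be the concatenation of these strings, ordered by group and then lexicographically by cell. Each occurrence lies in at most $g^{r-1}$ of these cells, so $|z|=O(\ell)$.

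Given an alignment, delete the positions that have a broken link. Each remaining position of $\bigcup_jA_j$ has all its occurrences in one group. Assign such a position $p$ to the cell $(t_1,\dots,t_r)$ of its group defined as follows. Take the last position $p'\le p$ that belongs to this group and to $A_j$, and let $t_j$ be the index of the piece holding its occurrence in $u_j$. If there is no such $p'$, let $t_j$ be the first index of the group.

This cell contains all occurrences of $p$, and within a group each $t_j$ is non-decreasing in $p$. The positions assigned to one cell form a multiple alignment of that cell, which we embed in the cell's string. Along each $A_j$ the groups, and the cells within a group, appear in the same order as in $z$. So these embeddings combine into an embedding in $z$. Their losses sum to at most $\gamma\ell/2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:step1}]
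Take $r,\delta$ from Lemma~\ref{lem:refs} and let $\eta=\delta/(16r^2)$. We carry out the construction below for every nonempty set of at most $r$ inputs, and analyze it for the set $Q$ of that lemma. Say $1\in Q$.

For each $j\in Q$ take a longest common subsequence of $x_1$ and $x_j$, and let $M$ be the set of symbols that belong to all of them. Then $M$ is a common subsequence of all the references. Since $\ed(x_1,x_j)\le2R$, we have $|x_j|-|M|\le2rR$. Call a symbol a \emph{pivot} if it is quiet, for $M$ and $\eta$, in every reference. The pivots cut the references into corresponding \emph{gaps}. By Lemma~\ref{lem:quiet}, the total length of all gaps is at most $4r^3R/\eta$. Apply Lemma~\ref{lem:universal} with $\gamma=\delta\eta/(8r^3)$ to each tuple of corresponding gaps. Let $z$ consist of the resulting strings, separated by the pivots.

For $j,l\in Q$, the set $A_j\cap A_l$ spells a common subsequence of $x_j$ and $x_l$ of length at least $|x_j|-2R$. A symbol of it that lies in non-corresponding gaps conflicts with a pivot. By Lemma~\ref{lem:quiet} there are at most $8\eta R$ such symbols. Delete their positions in $A_j\cap A_l$, for all pairs $j,l$. This deletes at most $\delta R/2$ positions.

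Each remaining position of $\bigcup_{j\in Q}A_j$ either carries a pivot symbol, and we map it to that pivot, or belongs to one tuple of gaps, and we embed it by Lemma~\ref{lem:universal}. This gives an embedding $\pi$ in $z$ with loss $\delta R$. Let $Z_0$ be its image.

Property (ii) holds because $\pi$ preserves symbols. All but $R+\delta R$ symbols of $x_1$ occur in $Z_0$, which gives (i). The positions of $A_i$ carry distinct symbols, so $\pi$ is strictly increasing on any subset of $A_i$ on which it is non-decreasing. Hence (iii) follows from Lemma~\ref{lem:refs}.
\end{proof}

\section{Describing Alignments by Menus}\label{sec:menus}

\begin{lemma}\label{lem:menu}
Fix $\gamma$. Let $v$ be non-repetitive, and let $P$ be a set of positions of a string $z$ whose symbols occur in $v$. One can compute in polynomial time a menu of depth and width $O_\gamma(1)$ whose members are $v$-increasing subsets of $P$, such that for every $v$-increasing $X\subseteq P$, some member contains all but $\gamma|P|$ elements of $X$.
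\end{lemma}
\begin{proof}
Let $u_1$ list $P$ from left to right. Let $u_2$ list $P$ in the order of its symbols in $v$, with the positions of one symbol listed from right to left. These are non-repetitive strings over the alphabet $P$, and their common subsequences are exactly the $v$-increasing sets. Extract a longest chain $\lceil2/\gamma\rceil$ times and discard the other elements. This costs any $X$ at most $\gamma|P|/2$. So it suffices to treat the case that $P$ is a union of $W$ chains, for every constant $W$ and every $\gamma$. We use induction on $W$; the case $W=0$ is trivial.

Apply Lemma~\ref{lem:cells} and group with $g=\lceil3/\gamma\rceil$. Discard the at most $\gamma|P|/3$ elements whose links are broken. Elements of different groups are ordered alike in $u_1$ and $u_2$. Each nonempty group will be one choice interval.

View the $p$ elements of a group as points of $[p]^2$, using their ranks in the two strings. Its cells partition this square into at most $g\times g$ rectangles. Let $L=\lceil24g/\gamma\rceil$, and cut each axis into at most $L$ runs of at most $\lceil p/L\rceil$ consecutive ranks. A \emph{grid rectangle} is a product of two intervals that are unions of runs.

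Consider a sequence of at most $2g$ grid rectangles, each contained in a cell, and each strictly above and to the right of the previous one. Each rectangle has at most one point, or its points are covered by $W-1$ chains. So it has a menu with accuracy $\gamma/3$, trivially or by induction. The join of these menus is one option for the group. There are constantly many such sequences, and all members of the resulting menu are $v$-increasing.

An increasing set $X$ passes through at most $2g$ cells of the group. The bounding boxes of its parts in these cells are each strictly above and to the right of the previous one. Shrink each box to the largest grid rectangle inside it, or drop it if there is none. This loses at most $4p/L$ points per box, hence at most $\gamma p/3$ in the group, and it yields one of our sequences. The rectangles are disjoint, so their menus lose at most $\gamma p/3$ more.
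\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:step2}]
We process every string listed by Lemma~\ref{lem:step1}, and analyze the promised $z$ and $Z_0$. For near $i$, let $I_i\subseteq Z_0$ be the set from property (iii). Properties (i)--(iii) give $|z|-|I_i|\le CR$ for a constant $C=C(\eps)\ge1$.

Let $\eta=\eps/(4C)$. For every $i\in[n]$ compute a largest $x_i$-increasing set of positions of $z$. Call a position \emph{$i$-quiet} if it is quiet for this set and $\eta$. In each maximal interval without $i$-quiet positions, apply Lemma~\ref{lem:menu} with $\gamma=\eps\eta/(2C)$ to the positions whose symbols occur in $x_i$ and that conflict with no $i$-quiet position. Let $\mathcal M_i$ be the join of these menus and of the $i$-quiet singletons. Any two of the intervals are separated by an $i$-quiet position, so all members are $x_i$-increasing.

Let $i$ be near. By Lemma~\ref{lem:quiet}, at most $2CR/\eta$ positions are not $i$-quiet, and at most $\eps R$ elements of $I_i$ conflict with an $i$-quiet position. So some member of $\mathcal M_i$ contains every $i$-quiet position and at least $|I_i|-2\eps R\ge\lcs(x_i,y^*)-3\eps R$ elements of $Z_0$.

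It remains to choose the fixed positions. Initially fix all pivots. While for some near $i$ more than $\eps R$ fixed positions outside $Z_0$ are not $i$-quiet, make all positions that are not $i$-quiet free. By (i) this happens at most $2/\eps$ times. Hence $N=O_\eps(R)$, and the algorithm can enumerate the indices $i$ that are used.

Let $Z^*$ be the union of $Z_0$ and the fixed positions, and let $o=|Z^*\setminus Z_0|$. Then $|Z^*|\le m+o$ by (ii). The member found above contains at least $o-\eps R$ elements of $Z^*\setminus Z_0$, which gives the bound on $\best_i(Z^*)$. The last assertion follows from (ii), since pivot symbols occur only once in $z$.
\end{proof}

\section{Linearizing the Menus}\label{sec:linear}

A \emph{test} is a family of disjoint intervals $J\subseteq[N]$, each with a local sum $\psi_J$ on $J$ with bound $1$. The next lemma estimates any number of tests from shared advice. Its point is that $K'$ depends neither on the number of tests nor on the number of scales of their intervals. The potential argument is the usual one for multiplicative-weights predictors (see~\cite{HR10}, and~\cite{TTV09} for a related simulation theorem). Lemma~\ref{lem:vote} lets it serve all scales at once.

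\begin{lemma}\label{lem:predict}
For all $K,\gamma$ there is $K'\ge K$ such that the following holds. Given a $K$-system and a collection of tests, one can list in polynomial time $K'$-systems that extend it by new bits. Each comes with an estimator $\hat\psi_J$ for every sum of every test, which depends only on new bits that are visible at all points of $J$. For every assignment $\sigma^*$ to the old bits, some listed system has an assignment to its new bits under which every test satisfies $\sum_J|\hat\psi_J-\psi_J(\sigma^*)|\le\gamma N$.
\end{lemma}
\begin{proof}
We prove the bound $5\gamma N$. We may assume that the constant terms of the sums are zero.

\emph{Dyadic intervals.} For each $J$, let $2^e$ be the largest power of two not exceeding $\max(1,\gamma|J|)$. Replace $J$ by the dyadic intervals of length $2^e$ inside it, each with its part of the sum. We estimate $\psi_J$ by adding their estimates. The omitted terms cause an error of at most $2\gamma N$ per test. Since $2^e>\gamma|J|/2$, a bit whose home contains one of these intervals is visible throughout $J$ once $K'\ge2/\gamma$. So we may assume that all intervals are dyadic, and the estimator for $B$ may use all new bits whose homes contain $B$.

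\emph{The predictor.} A \emph{predictor} $p$ assigns to each $c$ a distribution $p_c$ over the possible values of $\sigma_c$ in the old system. For $\psi_B=\sum_{c\in B}\varphi_c$, it predicts $\psi_B(p)=\sum_{c\in B}\E_{p_c}\varphi_c$. An \emph{update} by $\psi_B$ with $\theta=\pm\gamma/2$ multiplies $p_c$ by $1+\theta\varphi_c$ and renormalizes, for each $c\in B$. Updates commute.

Let $\Phi(p)=-\sum_c\ln p_c(\sigma^*_c)\ge0$. The uniform predictor $p^0$ has $\Phi(p^0)\le HN$, where $H=(2K+1)K$. Suppose that $|\psi_B(\sigma^*)-\psi_B(p)|>\gamma|B|$ and that $\theta$ has the sign of this difference. Since $x-x^2\le\ln(1+x)\le x$ for $|x|\le1/2$, the update decreases $\Phi$ by at least
\begin{equation}\label{eq:drop}
\theta\big(\psi_B(\sigma^*)-\psi_B(p)\big)-\theta^2|B|\ge\gamma^2|B|/4 .
\end{equation}

\emph{The rounds.} Let $T=\lceil4H/\gamma^3\rceil$ and $\mathcal A_0=\{[N]\}$. For the analysis, perform the following for $t=1,\dots,T$. An interval $B$ of a test \emph{errs} in round $t$ if it is contained in a member of $\mathcal A_{t-1}$ and $|\psi_B(\sigma^*)-\psi_B(p^{t-1})|>\gamma|B|$. Each $c\in[N]$ is a voter. It scores a test by the length of that test's erring interval containing $c$, or by $0$ if there is none. Let $Q_t$ be the set of tests given by Lemma~\ref{lem:vote} with $\eta=\gamma/T$.

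Let $\mathcal A_t$ consist of the maximal intervals among the erring intervals of the tests in $Q_t$. They are disjoint because they are dyadic. Obtain $p^t$ from $p^{t-1}$ by one update as in~\eqref{eq:drop} on each member of $\mathcal A_t$, using a test of $Q_t$ that errs there. Each member of $\mathcal A_t$ lies in a member of $\mathcal A_{t-1}$. So~\eqref{eq:drop} shows that the members of $\mathcal A_T$ have total length at most $4HN/(\gamma^2T)\le\gamma N$.

\emph{The new bits.} The algorithm lists one system for each possible sequence $Q_1,\dots,Q_T$. For each $t$, each test in $Q_t$ and each interval $B$ of that test, it adds two bits with home $B$. They record whether this sum is used for an update in round $t$, and with which sign. This adds at most $2Tq(\eta)$ bits per home, with total home length at most $2Tq(\eta)N$. The estimator for an interval $B$ applies to $p^0$ all updates recorded at homes containing $B$, and returns the resulting prediction.

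\emph{The error.} Take the true sequence and the true values of the new bits, and fix a test. For an interval $B$ of this test, let $t(B)$ be the largest $t$ such that $B$ lies in a member of $\mathcal A_t$. The updates at homes containing $B$ are exactly those of rounds $1,\dots,t(B)$ that touch $B$. So the estimate is $\psi_B(p^{t(B)})$.

Suppose it is off by more than $\gamma|B|$ and $t(B)<T$. Then $B$ errs in round $t=t(B)+1$, but it lies in no member of $\mathcal A_t$. So every erring interval of a test in $Q_t$ that meets $B$ is shorter than $B$, and all voters in $B$ strictly prefer our test to all of $Q_t$. Such intervals $B$ have total length at most $\eta N$ per round, and at most $\gamma N$ overall. The intervals with $t(B)=T$ also have total length at most $\gamma N$. The error on an interval of either kind is at most $|B|$, and on any other interval it is at most $\gamma|B|$. The total is at most $3\gamma N$.
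\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:step3}]
Let $\gamma'=\gamma/(4(h+1)(2w)^h)$, and start with the bits $Y_c$ alone. In stage $t=0,\dots,h$ we give every depth-$t$ submenu of every $\mathcal M_i$ a local rule with bound $2^t$ that always selects one of its members. In stage $0$ the rule selects the only member.

Consider a stage $t\ge1$, and let $b=2^{t-1}$. Classify the depth-$(t-1)$ submenus of $\mathcal M_i$ by the sequence of option numbers that leads to them. There are at most $w^h$ classes, and the submenus in one class lie on disjoint intervals. So the values of their rules, divided by $b$, form a test. Apply Lemma~\ref{lem:predict} with accuracy $\gamma'$ to these at most $nw^h$ tests, and continue with each listed system.

Let $J$ be a choice interval of a depth-$t$ submenu, with $\ell$ free positions. The rule of its option $j$ has value $\kappa_j+\sum_c\varphi_{j,c}$. Let $\kappa=\max_j\kappa_j-b\ell$. Discard the options with $\kappa_j<\kappa$, since under every assignment they are worse than the option with the largest $\kappa_j$. If $\ell=0$, take any remaining option. Otherwise let $j(\sigma)$ be the remaining option with the largest estimated value, with ties broken by index, and use its rule. This choice depends only on bits visible at every free position of $J$. The value on $J$ is
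\[
\kappa+\sum_{c}\Big(\varphi_{j(\sigma),c}(\sigma_c)+\frac{\kappa_{j(\sigma)}-\kappa}{\ell}\Big),
\]
a local sum with bound $2b$. The union over the choice intervals is the required local rule.

Given $Z^*$, set the bits $Y_c$ accordingly. In each stage follow the system and the assignment promised by Lemma~\ref{lem:predict}, and call the final assignment $\sigma^*$. The \emph{loss} of a submenu is the largest value of $|X\cap Z^*|$ over its members $X$, minus the value of its rule at $\sigma^*$. On a choice interval we lose at most the largest loss of an option plus twice the largest estimation error. So each stage increases the total loss of the current submenus of $\mathcal M_i$ by at most $2(2w)^h\gamma'N$. Thus $\val_i(\sigma^*)\ge\best_i(Z^*)-\gamma N/2$.

Finally, apply Lemma~\ref{lem:predict} to the $n+1$ local sums $\val_1,\dots,\val_n$ and $|Z(\sigma)|$, each scaled to form a test with the single interval $[N]$. Choose the accuracy so that the errors before scaling are at most $\gamma N/4$. The estimators depend only on the $O(\log 2N)$ bits visible at position $1$, and we enumerate all their values. Let $\tau_i$ be the estimate of $\val_i$ minus $\gamma N/4$, and let $\tau_0$ be the estimate of $|Z(\sigma)|$ plus $\gamma N/4$. There are constantly many stages, so the list and the bit lengths of all numbers remain polynomial.
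\end{proof}

\section{Rounding}\label{sec:round}

We now prove Lemma~\ref{lem:step4}. We use a randomly shifted dissection~\cite{Aro98} and top-down rounding of a linear program on a tree, as in~\cite{BCG09}. Repeated symbols are removed by a form of contention resolution~\cite{FV06}.

Let $\beta$ be a small constant, chosen last. In this section $O(\cdot)$ hides only $K$ and $b$. Write $\val_i=\kappa_i+\sum_c\varphi_{i,c}$, and let $\Lambda=\lceil(b+1)^2\beta^{-2}\ln(2n+2)\rceil$. If $N<\Lambda$, we try all subsets of the free positions. Then the string spelled by $Z(\sigma^*)$ satisfies (a), and appending its missing symbols gives (b). So assume $N\ge\Lambda$.

\paragraph{Placing the bits on a tree.}
A bit $v$ is visible on an interval $V_v$, and $\sum_v|V_v|=O(N)$. Let $\ell_v$ be the least power of two that is at least $|V_v|/\beta$. Let $L$ be the least power of two that is at least $N$ and every $\ell_v$. For a uniformly random $\xi\in\{-L+1,\dots,0\}$, form the binary tree of intervals obtained by repeatedly halving $(\xi,\xi+2L]\supseteq[N]$. With probability at least $1-\beta$, $V_v$ lies inside a node of length $\ell_v$. In that case \emph{attach} $v$ to this node.

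A position $c\in[N]$ is \emph{spoiled} if it sees an unattached bit, or if more than $\beta^{-2}$ bits are attached to nodes containing it. The expected number of spoiled positions is at most $\beta\sum_v|V_v|+\beta^2\sum_v\ell_v=O(\beta N)$. Try all $\xi$, and fix one with $s=O(\beta N)$ spoiled positions. Keep only the nodes that contain an unspoiled position of $[N]$.

A \emph{label} of a node is an assignment to the at most $\beta^{-2}$ bits attached to it and to its ancestors. The label of a leaf $c$ determines $\sigma_c$. Nodes of length more than $N/\Lambda$ are \emph{top} nodes, and the maximal other nodes are \emph{blocks}. Since $\sum_v\ell_v=O(N/\beta)$, only $O(\Lambda/\beta)$ bits are attached to top nodes. We enumerate their values in polynomial time, and analyze the values that agree with $\sigma^*$.

\paragraph{The linear program.}
The variables describe a distribution $\mu_u$ over the labels of each node $u$. The distribution of a child must project to that of its parent, and each top node has its guessed label with probability $1$. With $c$ ranging over unspoiled positions and $f$ denoting the number of fixed positions, we require
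\[
f+\sum_c\E_{\mu_c}Y_c\le\tau_0,\qquad \kappa_i+\sum_c\E_{\mu_c}\varphi_{i,c}\ge\tau_i-bs\quad\text{for all }i\in[n].
\]
A \emph{copy} of a symbol $a$ is an unspoiled free position that carries $a$. For part (b) we also require, for every node $u$, label $\omega$ of $u$ and symbol $a$,
\begin{equation}\label{eq:once}
\sum_{\text{copies }c\in u\text{ of }a}\ \Pr_{\mu_c}[\text{the label extends }\omega\text{ and }Y_c=1]\le\mu_u(\omega).
\end{equation}
The program has polynomial size, and the point masses at $\sigma^*$ satisfy it. We compute a feasible solution.

\paragraph{Sampling.}
Going down the tree, draw the label of each node $u$ from $\mu_u$ conditioned on the label of its parent, independently for siblings. Set all remaining bits to $0$, and call the resulting assignment $\sigma$. The label of $u$ has law $\mu_u$. Given that label, the labelings of the subtrees of its children are independent. In particular, different blocks are labeled independently.

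An unspoiled position $c$ is \emph{chosen} if $Y_c=1$. Let $H_i$ be the number of fixed or chosen positions in $X_i(\sigma)$. Then
\begin{equation}\label{eq:G}
H_i\ge\val_i(\sigma)-s\ge G_i:=\kappa_i+\sum_{c\text{ unspoiled}}\varphi_{i,c}(\sigma_c)-s,\qquad \E G_i\ge\tau_i-O(\beta N).
\end{equation}
For part (a), output the string $y$ spelled by the fixed and chosen positions. It has $\E|y|\le\tau_0$ and $\lcs(x_i,y)\ge G_i$.

\paragraph{Removing repeated symbols.}
For part (b), the chosen copies of each symbol $a$ play a tournament up the tree, in which each node passes on at most one copy. Let $u$ have label $\omega$ and children $v,v'$. Let $p$ and $p'$ be the expected numbers of chosen copies of $a$ in $v$ and in $v'$, given $\omega$. By~\eqref{eq:once}, $p+p'\le1$. If both children pass on a copy, an independent coin lets the copy from $v$ win with probability $p/(p+p')$, and the loser is \emph{eliminated}. A copy without an opponent is passed on.

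Output the string spelled by the fixed positions and the winners, followed by the missing symbols of $[d]$. Since fixed symbols occur only once in $z$, this is a permutation $y$.

Fix $i$, and call a chosen position a \emph{hit} if it belongs to $X_i(\sigma)$. As $X_i(\sigma)$ is $x_i$-increasing, each symbol has at most one hit. Let $P_a$ be the probability that $a$ has a hit.

\begin{claim}\label{clm:quarter}
The probability that $a$ has a hit and this hit is eliminated is at most $(1-P_a)/4$.
\end{claim}
\begin{proof}
Given the label $\omega$ of a node $u$, call a child of $u$ \emph{live} if some assignment $\sigma'$ extending $\omega$ puts a copy of $a$ from that child into $X_i(\sigma')$. At most one child is live. Indeed, membership of a copy in $X_i(\sigma')$ depends only on the label of its leaf, and leaves in different children share only the bits of $\omega$. If both children were live, the two assignments could be combined to put two copies of $a$ into one $x_i$-increasing set.

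Suppose $u$ has a live child $v$ and another child $v'$, with conditional expectations $p,p'$ as above. A hit is eliminated at $u$ only if $v$ and $v'$ both contain chosen copies and the coin favors $v'$. Given $\omega$, these three events are independent. So the probability is zero if $pp'=0$, and otherwise it is at most
\[
p\cdot p'\cdot\frac{p'}{p+p'}\le\frac{p+p'}{4}\cdot p'\le\frac{p'}4 .
\]
Call a pair $(u,c)$ \emph{wasted} if, under its sampled label, $u$ has a live child and $c$ is a chosen copy of $a$ in the other child. Summing over $u$ and averaging over labels, the probability in the claim is at most one quarter of the expected number of wasted pairs.

If $(u,c)$ is wasted, then $c$ is not a hit. Moreover, the child of $u$ containing $c$ is not live, so no node in its subtree has a live child. Hence each $c$ belongs to at most one wasted pair. The number of wasted pairs is therefore at most the number of chosen copies of $a$ that are not hits. By~\eqref{eq:once} at the root, its expectation is at most $1-P_a$.
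\end{proof}

Let $L_i$ be the number of eliminated hits, so that $\dt(x_i,y)\le d-G_i+L_i$. Summing Claim~\ref{clm:quarter} over the $d-f$ symbols that are not fixed gives
\[
\E L_i\le\tfrac14\Big(d-f-\sum_aP_a\Big)\le\tfrac14(d-\E H_i)\le\tfrac14(d-\E G_i).
\]
Together with~\eqref{eq:G}, this yields $\E[d-G_i+L_i]\le\frac54(d-\tau_i)+O(\beta N)$.

\paragraph{Concentration.}
We use McDiarmid's inequality~\cite{McD89}. It says that if changing the $j$-th of several independent variables changes a function by at most $e_j$, then the function exceeds its mean by $t$ with probability at most $\exp(-2t^2/\sum_je_j^2)$.

Our independent variables are the labeling of each block and, for each of at most $N$ symbols, the collection of its coins. A block contains $\nu\le N/\Lambda$ free positions. Relabeling it changes $G_i$ by at most $b\nu$ and the number of chosen positions by at most $\nu$. It changes $L_i$ by at most $\nu$, since it affects only the tournaments of symbols with a copy in that block. The coins of one symbol change $L_i$ by at most $1$. So in each case
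\[
\sum_je_j^2\le(b+1)^2N^2/\Lambda+N\le2(b+1)^2N^2/\Lambda,
\]
and exceeding the mean by $\beta N$ has probability at most $1/(2n+2)$.

For (a), take a union bound over $|y|$ and the $n$ quantities $-G_i$. For (b), take it over the $n$ quantities $d-G_i+L_i$. With probability at least $1/2$, all the bounds of Lemma~\ref{lem:step4} then hold with additive error $O(\beta N)$. Choosing $\beta$ small enough in terms of $K$, $b$ and $\gamma$ completes the proof.\qed

\end{document}
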